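\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\bbB}{{\mathbb{B}}}
\newcommand{\bbC}{{\mathbb{C}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{A Midpoint Argument for Non-analytic\\ Chebyshev Polynomials in $\bbC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moale and Yuditskii found a best uniform approximation to the monomial
$z_1^{k_1}\bar z_1^{l_1}z_2^{k_2}\bar z_2^{l_2}$ on the unit ball of $\bbC^2$
by polynomials of smaller total degree. We give a simpler proof of their theorem.
Their product formula turns out to preserve the norm for every polynomial of one
variable, extremal or not, as one sees by comparing the zeros with the midpoint
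of an interval. The passage from the ball to one variable therefore needs no
information on the extremal polynomial. We also deduce their asymptotic formula
from an elementary two-sided bound valid in every degree.
\end{abstract}

\section{Introduction}

Fix nonnegative integers $k_1,l_1,k_2,l_2$ with sum $n\ge1$. Call a polynomial in
$z_1,\bar z_1,z_2,\bar z_2$ with complex coefficients \emph{admissible} if it has the form
\[
   Q(z_1,z_2)=z_1^{k_1}\bar z_1^{l_1}z_2^{k_2}\bar z_2^{l_2}
   +\text{terms of total degree less than }n.
\]
Let $\|Q\|$ be the maximum of $|Q|$ on the ball $\bbB=\{|z_1|^2+|z_2|^2\le1\}$.
The Chebyshev problem asks for the minimal deviation
\[
   L=L_{k_1,l_1,k_2,l_2}=\inf\{\|Q\|: Q\text{ admissible}\}
\]
and for an admissible $Q$ attaining it. With $\Lambda=1/L$, the polynomial
$\Lambda Q$ is then called a normalized polynomial of least deviation from zero.
Conjugating a coordinate preserves the ball, so we assume $k_1\ge l_1$ and
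$k_2\ge l_2$, and we put
\begin{equation}\label{par}
   a=k_1-l_1,\quad b=k_2-l_2,\quad m=l_1+l_2,\quad \alpha=a/2,\quad\beta=b/2 .
\end{equation}
Thus $n=2m+a+b$.

The analogous problem for the real disc is treated in \cite{Gea,Rei,Bra}, and for
the triangle in \cite{NX}; see \cite{DFJ} for a recent account. For $\bbB$ it was
solved by Moale and Yuditskii \cite{MY}, who present their solution as a
simplification and extension of a construction of Bra{\ss} \cite{Bra}. (We know
the latter paper only through \cite{MY}.) The four statements of this section are
theirs, apart from the inequality \eqref{bounds}, and theirs is the only earlier
proof known to us.

The answer is expressed through a conformal mapping onto a comb domain of
MacLane--Vinberg type; see the survey \cite{EY}. For an integer $m\ge0$ and real
$\alpha,\beta\ge0$, not all three zero, let
\[
   \Omega_m(\alpha,\beta)=\{u+iv:-\beta\pi<v<(m+\alpha)\pi\}\setminus
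   \bigcup_{j=0}^m\{u+j\pi i:u\le0\}.
\]
The rays divide the left half of the strip into channels of widths
$\alpha\pi,\pi,\dots,\pi,\beta\pi$. Denote their ends, from top to bottom, by
$\infty_0,\dots,\infty_{m+1}$. If $\alpha=0$, the top channel is absent and
$\infty_0$ stands for the point $m\pi i$. Likewise, $\infty_{m+1}$ stands for $0$
if $\beta=0$. Let $w$ map the upper half-plane $\bbC_+$ conformally onto
$\Omega_m(\alpha,\beta)$, taking $0$ to $\infty_0$, $1$ to $\infty_{m+1}$, and
$\infty$ to the right end of the strip. A real number $C_m(\alpha,\beta)$ is
defined by the expansion
\begin{equation}\label{defC}
   w(z)=(m+\alpha+\beta)\ln z+C_m(\alpha,\beta)-\beta\pi i+O(1/z),\qquad z\to\infty,
\end{equation}
which is verified in Section \ref{sec3}. The main theorem is the following.

\begin{theorem}\label{th1}
With the parameters \eqref{par}, $\ln\Lambda=C_m(\alpha,\beta)$.
\end{theorem}

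The same constant solves a problem in one variable, studied also in
\cite{LSV,CR}. Let $\cM_m$ be the set of monic complex polynomials of degree $m$.
With the convention $0^0=1$, put
\[
   \rho(t)=t^\alpha(1-t)^\beta,\qquad \|p\|_\rho=\max_{0\le t\le1}\rho(t)|p(t)|.
\]

\begin{proposition}\label{pr2}
Let $\xi_j=w^{-1}(\infty_j)$, so that $0=\xi_0<\xi_1<\dots<\xi_{m+1}=1$, and let
$\tilde\cJ(t)=\prod_{j=1}^m(t-\xi_j)$. Then
\begin{equation}\label{expw}
   e^{w(t)}=e^{C_m(\alpha,\beta)}\rho(t)\tilde\cJ(t),\qquad 0\le t\le1.
\end{equation}
The polynomial $\tilde\cJ$ is the unique minimizer of $\|\cdot\|_\rho$ in $\cM_m$,
and $\|\tilde\cJ\|_\rho=e^{-C_m(\alpha,\beta)}$.
\end{proposition}

An extremal polynomial on the ball is obtained by giving the first $l_1$ zeros of
$\tilde\cJ$ to the first variable and the other $l_2$ to the second.

\begin{theorem}\label{th3}
A normalized polynomial of least deviation from zero on $\bbB$ is
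\[
   T(z_1,z_2)=e^{C_m(\alpha,\beta)}z_1^az_2^b
   \prod_{j=1}^{l_1}\bigl(|z_1|^2-\xi_j\bigr)
   \prod_{j=l_1+1}^{m}\bigl(|z_2|^2-1+\xi_j\bigr).
\]
\end{theorem}

The central step in \cite{MY} is the bound $\|T\|\le1$. There the problem is
transferred to a triangle, the two factors of $T$ are normalized at an alternation
point of $\tilde\cJ$, each factor is bounded by means of the other, and three
regions of the triangle are examined. That argument depends on the equioscillation
of $\rho\tilde\cJ$. Our contribution is Proposition \ref{up}, which replaces it by
a comparison of linear factors, valid for arbitrary zeros. The product formula
itself and the torus average used for the lower bound are taken from \cite{MY}.
The conformal mapping is needed only to put the answer in the form stated above,
and we handle it by a standard argument with harmonic functions in place of the
Schwarz--Christoffel formula.

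The last statement describes the size of $L$.

\begin{theorem}\label{th4}
For every choice of the exponents,
\begin{equation}\label{bounds}
   \frac1{n+1}\le\binom n{l_1+l_2}\binom n{k_1+l_2}L^2\le n+1.
\end{equation}
In particular, if $n\to\infty$ with $k_j/n\to\varkappa_j$ and $l_j/n\to\lambda_j$
for $j=1,2$, then
\[
   L^{2/n}\to(\lambda_1+\lambda_2)^{\lambda_1+\lambda_2}
   (\varkappa_1+\varkappa_2)^{\varkappa_1+\varkappa_2}
   (\varkappa_1+\lambda_2)^{\varkappa_1+\lambda_2}
   (\lambda_1+\varkappa_2)^{\lambda_1+\varkappa_2}.
\]
\end{theorem}

In \cite{MY} this limit is found from Carath\'eodory's convergence theorem and the
explicit mapping onto a limit domain. We compare the uniform norm with the $L^2$
norm instead, using Jacobi polynomials. This is a familiar device in the theory of
incomplete polynomials, cf.\ \cite{LSV,SUV}.

\section{Reduction to an interval}

We first pass from the interval to the ball.

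\begin{proposition}\label{up}
Let $p(t)=\prod_{j=1}^m(t-x_j)$ be any polynomial in $\cM_m$, with its zeros
numbered so that $\Re x_1\le\dots\le\Re x_m$. Then
\[
   Q_p(z_1,z_2)=z_1^az_2^b\prod_{j\le l_1}\bigl(|z_1|^2-x_j\bigr)
   \prod_{j>l_1}\bigl(|z_2|^2-1+x_j\bigr)
\]
is admissible, and $\|Q_p\|=\|p\|_\rho$.
\end{proposition}

\begin{proof}
The only term of highest degree in $Q_p$ is $z_1^az_2^b|z_1|^{2l_1}|z_2|^{2l_2}$,
so $Q_p$ is admissible. For $(z_1,z_2)\in\bbB$ put $s=|z_1|^2$ and $t=1-|z_2|^2$.
Then $0\le s\le t\le1$ and
\begin{equation}\label{prod}
   |Q_p(z_1,z_2)|=s^\alpha\prod_{j\le l_1}|s-x_j|\;\cdot\;
   (1-t)^\beta\prod_{j>l_1}|t-x_j|.
\end{equation}
Since the zeros are ordered,
\[
   \Re x_j\le\frac{s+t}2\ \text{ for all }j\le l_1,
   \qquad\text{or}\qquad
   \Re x_j\ge\frac{s+t}2\ \text{ for all }j>l_1.
\]
In the first case $|s-x_j|\le|t-x_j|$ for $j\le l_1$. Hence no factor of
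\eqref{prod} decreases when $s$ is replaced by $t$, and $|Q_p|\le\rho(t)|p(t)|$.
In the second case no factor decreases when $t$ is replaced by $s$, and
$|Q_p|\le\rho(s)|p(s)|$. Thus $\|Q_p\|\le\|p\|_\rho$, and the points with $s=t$
give equality.
\end{proof}

The passage back is the averaging of \cite{MY}, carried out directly on the sphere.

\begin{proposition}\label{red}
$L=\inf\{\|p\|_\rho:p\in\cM_m\}$.
\end{proposition}

\begin{proof}
Proposition \ref{up} gives the inequality $\le$. Conversely, for an admissible $Q$
and $0\le t\le1$ let
\[
   I(t)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
   Q\bigl(\sqrt t\,e^{i\theta},\sqrt{1-t}\,e^{i\varphi}\bigr)
   e^{-ia\theta-ib\varphi}\,d\theta\,d\varphi .
\]
Only the monomials $z_1^az_2^b|z_1|^{2j_1}|z_2|^{2j_2}$ survive the integration,
and they yield $\rho(t)t^{j_1}(1-t)^{j_2}$. The leading monomial of $Q$ has
$(j_1,j_2)=(l_1,l_2)$, and the others have $j_1+j_2<m$. Therefore
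$I=(-1)^{l_2}\rho p$ with $p\in\cM_m$, and $\|p\|_\rho=\max|I|\le\|Q\|$.
\end{proof}

\section{Proofs of Proposition \ref{pr2} and of Theorems \ref{th1}, \ref{th3}}\label{sec3}

We use two textbook facts. A conformal mapping of $\bbC_+$ onto a polygonal domain
extends continuously, in the spherical metric, to the extended real line, and
traces the boundary once in the positive direction, the two sides of a slit being
counted separately \cite[Ch.~2]{Pom}. This is already implicit in the definition
of $w$. Secondly, a bounded harmonic function in $\bbC_+$ which tends to zero at
all but finitely many real points vanishes identically (Lindel\"of's maximum
principle, \cite[Ch.~I]{GM}).

\begin{proof}[Proof of Proposition \ref{pr2}]
By the boundary correspondence, $\Im w=(m+\alpha)\pi$ on $(-\infty,0)$ and
$\Im w=-\beta\pi$ on $(1,\infty)$. For $0\le j\le m$ the interval
$(\xi_j,\xi_{j+1})$ goes into the ray $\Im w=(m-j)\pi$, $\Re w\le0$. The tip of this
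ray is reached at a point $\eta_j$, and $0\le\eta_0<\dots<\eta_m\le1$. With
principal branches, the function
\[
   g(z)=\alpha\ln z+\beta\ln(1-z)+\sum_{j=1}^m\ln(z-\xi_j),\qquad z\in\bbC_+,
\]
has the same imaginary part as $w$ on all these intervals. Both imaginary parts are
bounded, so $w-g$ is a real constant. Since $\ln(1-z)=\ln z-\pi i+O(1/z)$ at
infinity, \eqref{defC} holds and the constant is $C=C_m(\alpha,\beta)$.
Exponentiating gives \eqref{expw}, where $e^w=0$ at the end of a channel. Consequently
\[
   \|\tilde\cJ\|_\rho=e^{-C},\qquad
   \rho(\eta_j)\tilde\cJ(\eta_j)=(-1)^{m-j}e^{-C}\quad(0\le j\le m).
\]

The rest is the classical alternation argument. The numbers
$\mu_j=\tilde\cJ(\eta_j)/\prod_{r\ne j}(\eta_j-\eta_r)$ are positive. Comparing
leading coefficients in Lagrange's interpolation formula, we get
\[
   \sum_{j=0}^m\mu_j\frac{p(\eta_j)}{\tilde\cJ(\eta_j)}=1\qquad(p\in\cM_m),
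\]
and in particular $\sum\mu_j=1$. If $\|p\|_\rho\le e^{-C}$, all $m+1$ quotients in
the sum have modulus at most $1$. They must then all equal $1$, so $p=\tilde\cJ$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th3}]
Propositions \ref{red} and \ref{pr2} give
$L=\|\tilde\cJ\|_\rho=e^{-C_m(\alpha,\beta)}$. By Proposition \ref{up} the
admissible polynomial $Q_{\tilde\cJ}$ has norm $L$, and $T=\Lambda Q_{\tilde\cJ}$.
\end{proof}

\section{Bounds and asymptotics}

Of the preceding results, only Proposition \ref{red} is needed here. We also use
the Legendre polynomials $\ell_j$ of the interval $[0,1]$. They have degree $j$ and
satisfy $\int_0^1\ell_i\ell_j\,dt=\delta_{ij}/(2j+1)$ and $|\ell_j|\le1$ on $[0,1]$;
see \cite[Chs.~IV and VII]{Sz}.

\begin{proof}[Proof of Theorem \ref{th4}]
Rodrigues' formula
\[
   t^a(1-t)^bP(t)=(-1)^m\frac{(n-m)!}{n!}\,
   \frac{d^m}{dt^m}\bigl[t^{m+a}(1-t)^{m+b}\bigr]
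\]
defines a real polynomial $P\in\cM_m$, the monic Jacobi polynomial. For every
$p\in\cM_m$, integrating by parts $m$ times gives
\[
   \int_0^1\rho^2Pp\,dt=\binom nm^{-1}\int_0^1t^{m+a}(1-t)^{m+b}\,dt
   =\frac1{(n+1)\binom nm\binom n{m+a}}=:h.
\]
In particular $\int_0^1\rho^2P^2\,dt=h$. By the Cauchy--Schwarz inequality
$h\le\sqrt h\,\|p\|_\rho$ for all $p\in\cM_m$, so $h\le L^2$.

On the other hand, $q=\rho^2P^2$ is a polynomial of degree $n$, nonnegative on
$[0,1]$, with integral $h$. Hence
\[
   q(t)=\sum_{j=0}^n(2j+1)\ell_j(t)\int_0^1q(x)\ell_j(x)\,dx\le(n+1)^2h,
   \qquad0\le t\le1,
\]
and $L^2\le\|P\|_\rho^2\le(n+1)^2h$. As $m+a=k_1+l_2$, this proves \eqref{bounds}.

By Stirling's formula, $\ln j!=j\ln j-j+O(\ln(n+1))$ uniformly for $0\le j\le n$.
So $\binom nj^{-1/n}\to x^x(1-x)^{1-x}$ whenever $n\to\infty$ and
$j/n\to x\in[0,1]$. Applying this to the two binomial coefficients in
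\eqref{bounds}, and using $\varkappa_1+\lambda_1+\varkappa_2+\lambda_2=1$, we obtain
the stated limit.
\end{proof}

\end{document}
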